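\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nca}{\mathrm{nca}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}

\title{Nearest Common Ancestors with Values:\\
Tight Labeling Schemes beyond Universal Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nearest common ancestor (NCA) labeling schemes for rooted $n$-vertex trees in which every vertex carries a $k$-bit value that has to be readable from its label. We show that the optimal label size is
\[
\Big(\frac k2+\frac14\log_2\frac{\pi k}{2}\pm O(k^{-1/4})\Big)\log_2 n\pm O(k^{3/2}),
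\]
and we give an explicit scheme that is within $O(\log n+k)$ bits of the optimum for all $n$ and $k$. Schemes based on NCA-universal trees need $k\log_2 n-O(k)$ bits, and so they are asymptotically twice too long.

As a consequence, Peleg's original problem of returning the prescribed identifier of the NCA has optimal label size $\frac12\log_2^2n+\frac14\log_2n\log_2\log_2n\pm O(\log n)$. We also obtain the first two terms of the optimal label size for maximum flows in undirected graphs.
\end{abstract}

\section{Introduction}

The nearest common ancestor (NCA) of two vertices of a rooted tree is their common ancestor of largest depth. Applications usually ask for some information attached to this vertex, such as its identifier, its category in a hierarchy, or the capacity of the cut that it represents. We determine how many bits per vertex are needed to answer such queries without access to the tree. All logarithms are binary.

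\paragraph{NCA-Labeling Schemes.}
A labeling scheme gives each vertex a bit string, and it answers a query on two vertices from their two strings alone. Peleg \cite{Peleg} proved that labels of size $\Theta(\log^2n)$ are necessary and sufficient for returning a prescribed identifier of the NCA. Alstrup, Gavoille, Kaplan and Rauhe \cite{AGKR} showed that $O(\log n)$ bits suffice if the answer is the label that the scheme itself chose for the NCA. A common generalization asks for the label of the NCA together with a prescribed $k$-bit value \cite{Blin}. Alstrup, Halvorsen and Larsen \cite{AHL} obtain labels of size $(k+2.772)\log n+O(k)$ for this problem, and hence of size $\log^2n+O(\log n)$ for identifiers.

\paragraph{NCA-Universal Trees.}
Kuhn, Panagiotou and Su \cite{KPS} and Gawrychowski and {\L}opusza\'nski \cite{GL} build NCA-labeling schemes from a single host tree into which all input trees embed. The label of a vertex is its image in the host. Without values this gives $2.318\log n$ bits, the best published bound. The paper \cite{KPS} ends with two questions: what is the optimal coefficient of $\log n$, and can universal trees attain it?

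\paragraph{Contribution.}
We answer both questions for trees with $k$-bit values as $k$ grows. The optimal coefficient is
\[
\gamma_k:=\frac k2+\frac14\log\frac{\pi k}2 ,
\]
up to an additive error that tends to zero, whereas universal trees cannot go below $k$. The lower bound holds even if only the value of the NCA has to be returned. For identifiers and for maximum flows we obtain upper and lower bounds that agree in their first two terms. We do not settle the case of trees without values, and our results do not improve the known bounds for that case.

The number $\gamma_k$ has a geometric meaning. Suppose that $m^c$ labels suffice for trees of size $m$. If the root has subtrees of sizes $am$ and $(1-a)m$, the queries across the root occupy a rectangle of label pairs with relative side lengths $a^c$ and $(1-a)^c$. The union of these rectangles over all $a$ has area $1/\binom{2c}{c}$. Each of the $2^k$ root values needs its own copy of this region, which suggests the equation $\binom{2c}c=2^k$. Its solution is $\gamma_k+o(1)$. We prove that no scheme can use less area, and that the copies can be packed almost perfectly.

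\paragraph{Related Work.}
Without values, the best published lower bounds are $1.008\log n-O(1)$ bits for labels \cite{AHL} and $\Omega(n^{2.174})$ vertices for universal trees \cite{GL}. For maximum flows, Katz, Katz, Korman and Peleg \cite{KKKP} determined the label size up to a constant factor.

Our closest models come from distance labeling in trees, where the optimal size is $(\frac14+o(1))\log^2n$ \cite{AGHP,FGNW}. Freedman, Gawrychowski, Nicholson and Weimann \cite{FGNW} beat universal trees for that problem by dividing the information about a vertex between the subtrees below it. We use their idea. Counting pairs of labels goes back to Gavoille, Peleg, P\'erennes and Raz \cite{GPPR}, and their argument on complete binary trees already gives the term $\frac k2\log n$ of our lower bound. The new ingredients are a weighting of trees that accounts for all split ratios at once, a packing that matches it, and a way to compute the label of the NCA from packed labels. Our tree decomposition is the one of \cite{GL,KPS}, combined with alphabetic codes as in \cite{AGKR}.

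\paragraph{Outline.}
Sections~\ref{sec:def} and~\ref{sec:results} contain the definitions and the results. Section~\ref{sec:basic} gives an explicit scheme with coefficient $\gamma_k+O(1)$, and Section~\ref{sec:general} reduces the coefficient to $\gamma_k+o(1)$. Section~\ref{sec:lower} proves the lower bounds. Identifiers and flows are treated in Section~\ref{sec:appl}, and Section~\ref{sec:concl} lists open problems.

\subsection{Definitions}\label{sec:def}

Let $\mathcal T_{n,k}$ be the family of rooted trees with at most $n$ vertices in which every vertex $v$ has a value $\val(v)\in\{0,1\}^k$. We identify values with the integers $0,\dots,2^k-1$. Every vertex counts as its own ancestor.

\begin{definition}
An \textbf{NCA-labeling scheme} for $\mathcal T_{n,k}$ consists of an encoder and a decoder. The encoder assigns distinct bit strings, called labels, to the vertices of any given $T\in\mathcal T_{n,k}$. The decoder does not know $T$. It computes $\val(v)$ from the label of $v$, and the label of $\nca(u,v)$ from the labels of $u$ and $v$. In a \textbf{weak scheme}, the decoder only has to compute $\val(\nca(u,v))$ from the two labels. The \textbf{size} of a scheme is the maximum length of a label.
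\end{definition}

We write $L(n,k)$ and $L^-(n,k)$ for the smallest sizes of a scheme and of a weak scheme. Clearly $L^-(n,k)\le L(n,k)$.

\begin{definition}
A rooted tree $S$ with $k$-bit values is \textbf{NCA-universal} for $\mathcal T_{n,k}$ if every $T\in\mathcal T_{n,k}$ has an injective map into $S$ that preserves values and commutes with the NCA function.
\end{definition}

The area mentioned above is
\[
B(c):=\int_0^1c\,a^{c-1}(1-a)^c\,da=\frac{\Gamma(c+1)^2}{\Gamma(2c+1)}=\sqrt{\pi c}\;4^{-c}\big(1+O(1/c)\big),
\]
where the last step is Stirling's formula. Hence, uniformly for $|\delta|\le1$ and large $k$,
\begin{equation}\label{eq:area}
2^kB(\gamma_k+\delta)=4^{-\delta}\Big(1+O\Big(\frac{\log k}k\Big)\Big).
\end{equation}
All constants hidden in $O(\cdot)$ are absolute.

\subsection{Main Results}\label{sec:results}

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $k\ge1$, both $L(n,k)$ and $L^-(n,k)$ are equal to
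\[
\gamma_k\log n\pm O\big(\min\{\log n+k,\ k^{-1/4}\log n+k^{3/2}\}\big).
\]
\end{theorem}

This is the combination of Theorems~\ref{thm:basic}, \ref{thm:general} and~\ref{thm:lower}. Universal trees lose a factor that tends to two as $k$ and $n$ grow.

\begin{theorem}\label{thm:universal}
Every NCA-universal tree for $\mathcal T_{n,k}$ has at least $2^{k(\log n-2)}$ vertices.
\end{theorem}

The remaining two statements concern the problems of \cite{Peleg} and \cite{KKKP}.

\begin{theorem}\label{thm:id}
Consider rooted $n$-vertex trees whose vertices have distinct prescribed identifiers from $\{0,\dots,n-1\}$. The optimal size of labels from which the identifier of the NCA can be computed is
\[
\tfrac12\log^2n+\tfrac14\log n\log\log n\pm O(\log n).
\]
\end{theorem}

\begin{theorem}\label{thm:flow}
Let $n\ge2$, $W\ge2\log n$ and $r=\log(W/\log n)$. Consider undirected graphs with at most $n$ vertices and nonnegative integer capacities in which all maximum flow values are at most $W$. The optimal size of labels from which the maximum flow value between two distinct vertices can be computed is
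\[
\Big(\frac r2+\frac14\log r\Big)\log n\pm O(\log n+r).
\]
\end{theorem}

\section{Basic Labeling Scheme Construction}\label{sec:basic}

We begin with a scheme that is optimal up to $O(\log n+k)$ bits. It is explicit, and its decoder makes only a constant number of passes over the two labels.

\begin{theorem}\label{thm:basic}
$L(n,k)\le\big(\frac k2+\frac14\log k\big)\log n+O(\log n+k)$.
\end{theorem}

\paragraph{Overview of the Construction.}
We decompose the tree recursively into pieces and give each piece a short record. A vertex is described by the records of the pieces that contain it. A small piece can afford to store the value of the vertex at which it is attached. Large pieces cannot, and so they share that value. The decomposition and Lemma~\ref{lem:decode} are used again in Section~\ref{sec:general}.

\paragraph{Pieces.}
The whole tree $T$ is a \emph{piece}. Let $P$ be a piece with $m$ vertices. Start at its root and move to a child as long as some child has a subtree with more than $3m/4$ vertices. The resulting path is the \emph{spine} of $P$, and we call its last vertex $z$. The subtrees rooted at those children of spine vertices that are not on the spine are the \emph{subpieces} of $P$. They are pieces again, and we call them \emph{siblings}. A subpiece $P'$ is \emph{attached} at the parent of its root, and its \emph{fraction} is $p=|P'|/m\le3/4$. It is \emph{small} if $p\le1/4$ and \emph{large} otherwise. There are at most three large subpieces. All of them are attached at $z$, because the subtree of $z$ has more than $3m/4$ vertices.

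For a spine vertex $v\ne z$, let $\omega(v)$ be one plus the total size of the subpieces attached at $v$. Place disjoint open intervals of lengths $\omega(v)/m$ in $(0,1)$, in the order of the spine. The \emph{position} $\pos(v)$ is a dyadic rational in the interval of $v$ with denominator at most $2m/\omega(v)$. We set $\pos(z)=1$. Thus positions increase along the spine.

\paragraph{Records.}
Every piece other than $T$ gets a \emph{record}, which consists of a \emph{tag} and a \emph{data} string.

Let $P'$ be a small piece with fraction $p$ that is attached at $v$. Its data is $\val(v)$. Its tag is $(\pos(v),j)$, where $j$ is its rank by decreasing size among the small pieces attached at $v$. The denominator of $\pos(v)$ is at most $2/p$, and $j\le1/p$. So only $O(4^i)$ tags can occur with $p\ge2^{-i}$, and a fixed prefix-free code writes the tag with $O(\log(1/p))$ bits.

Large pieces get special tags, as follows.
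\begin{itemize}
\item A single large subpiece has the tag \textsf{single} and empty data.
\item If there are three large subpieces, each has $p<1/2$. Write $\val(z)$ as two strings $a,b$ of $\lceil k/2\rceil$ bits. The three pieces get the tags $\mathsf{triple}_1,\mathsf{triple}_2,\mathsf{triple}_3$ and the data $a$, $b$, $a\oplus b$.
\item If there are two large subpieces, with fractions $p\ge p'$, we call them \emph{heavy} and \emph{light}, respectively. Put $\alpha=\max\{p,1/2\}\in[1/2,3/4]$, so that $p\le\alpha$ and $p'\le1-\alpha$. Our two schemes treat this case differently. In both, the two tags are distinct and the two records together determine $\val(z)$.
\end{itemize}

Every vertex $v$ lies on the spine of exactly one piece. The \emph{list} of $v$ is the chain $T=P_0\supset P_1\supset\dots\supset P_d$ of pieces that ends in this one. Siblings have distinct tags, so the tags in the list and $\pos(v)$ identify $v$ within $T$. The fractions of $P_1,\dots,P_d$ have product $|P_d|/|T|$. In particular $d=O(\log n)$.

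\begin{lemma}\label{lem:decode}
Let $P$ be the last common piece in the lists of $u$ and $v$. Then $w=\nca(u,v)$ lies on the spine of $P$, and one of the following holds.
\begin{enumerate}
\item $w\in\{u,v\}$.
\item In one of the lists, $P$ is followed by a small piece that is attached at $w$.
\item In the two lists, $P$ is followed by two different large pieces, both attached at $w$.
\end{enumerate}
The tags in the two lists, together with $\pos(u)$ and $\pos(v)$, determine the place of $P$ in the lists, $\pos(w)$, a case that applies, and the vertex or pieces involved in it. In the last two cases, the records of these pieces determine $\val(w)$.
\end{lemma}

\begin{proof}
The common pieces correspond to the longest common prefix of the two tag sequences. Define the \emph{foot} of $u$ to be $u$ itself if its list ends with $P$, and otherwise the vertex at which the next piece is attached. Do the same for $v$. The position of a foot is known: it is the position of the vertex itself, or part of a small tag, or equal to $1$. Since $u$ and $v$ do not lie in a common subpiece of $P$, the vertex $w$ is the foot with the smaller position.

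Say that $w$ is the foot of $u$. If the list of $u$ ends with $P$ or continues with a small piece, we are in one of the first two cases. Otherwise $w$ is the last vertex of the spine, so it is the foot of $v$ as well. The same reasoning applied to $v$ leaves only the third case.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:basic}}]
By padding the values we may assume that $k$ exceeds a suitable constant. Put $c_0=\frac k2+\frac14\log k$. We show that the data of a piece with fraction $p$ needs at most
\begin{equation}\label{eq:budget}
c_0\log(1/p)+O(1)
\end{equation}
bits. This is clear for small pieces, single large pieces and triples.

For a pair of large pieces we use the tags \textsf{heavy} and \textsf{light}. Let $\ell=\lfloor c_0\log(1/\alpha)\rfloor$ and $d=\lfloor c_0\rfloor-\ell\ge0$. Encode $d$ by writing $\lfloor d/\lceil\sqrt k\rceil\rfloor$ in unary and the remainder in binary with a fixed number of bits. The length of this code word is between $\frac12\log k$ and $\frac12\log k+d/\sqrt k+O(1)$. Let $M$ be the code word followed by $\val(z)$, so that $|M|\ge2c_0\ge2\ell$. Deal the first $2\ell$ bits of $M$ alternately to the heavy and the light piece, and give the rest to the light piece.

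The code word has $O(\sqrt k)$ bits, while $\ell=\Omega(k)$. It can therefore be read by alternating between the two data strings. It reveals $\ell$ and $|M|$, and then all of $M$ can be read. Note that this does not require knowing in advance where the data strings end.

The heavy piece satisfies \eqref{eq:budget} by the choice of $\ell$. For the light piece write $\alpha=2^{y-1}$ with $y\ge0$. Then $d\le c_0y+1$, and so
\[
|M|-\ell\le c_0+d+d/\sqrt k+O(1)\le c_0\big(1+y+y/\sqrt k\big)+O(1).
\]
On the other hand, $4\alpha(1-\alpha)=1-(2^y-1)^2\le\exp(-y^2\ln^22)$, which gives
\[
\log\frac1{1-\alpha}=1+y+\log\frac1{4\alpha(1-\alpha)}\ge1+y+y^2\ln2 .
\]
Since $y/\sqrt k-y^2\ln2=O(1/k)$ from above, \eqref{eq:budget} holds for the light piece too.

For a piece $P$, let $s(P)$ be the concatenation of the encoded tag and the data of each piece in the chain from $T$ down to $P$, with no separators. The label of a vertex $v$ on the spine of $P$ consists of the sequence of these tags, $\pos(v)$, $\val(v)$ and $s(P)$. All fractions are at most $3/4$, so the tags and the $O(1)$ terms in \eqref{eq:budget} cost $O(\log(1/p))$ bits per piece. Summing over the list gives the size $c_0\log n+O(\log n+k)$.

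Given two labels, the decoder applies Lemma~\ref{lem:decode} to the tags and finds the last common piece $P$. If one of the lists ends with $P$, its label contains $s(P)$ as a whole field. Otherwise the two strings continue after $s(P)$ with the code words of two different known tags. Neither code word is a prefix of the other. Hence $|s(P)|$ is the length of the longest common prefix of the two strings, minus that of the two code words. In both cases the decoder obtains $s(P)$ and the starting points of the data of the pieces that follow $P$. It reads off $\val(w)$ and has all four parts of the label of $w$.
\end{proof}

\section{General Labeling Scheme Construction}\label{sec:general}

We now reduce the loss of $O(1)$ bits per piece to $o(1)$.

\begin{theorem}\label{thm:general}
$L(n,k)\le\gamma_k\log n+O\big(k^{-1/4}\log n+k^{3/2}\big)$.
\end{theorem}

For bounded $k$ this follows from Theorem~\ref{thm:basic}. So let $c=\gamma_k+Ck^{-1/4}$, where $C$ is a constant chosen in Lemma~\ref{lem:pack}, and let $k$ be sufficiently large. In particular $\gamma_k\le c\le\gamma_k+1$, and the constants hidden below do not depend on $C$ until $C$ has been fixed.

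\paragraph{Overview of the Construction.}
We replace the record of a piece with fraction $p$ by a set of acceptable symbols that has probability about $p^c$. For a run of consecutive pieces, the label stores the index of a sample point that is acceptable for all of them. This is cheaper than storing records, because the sets for different split ratios may overlap. However, two vertices of the same piece may now hold different symbols for it, and they still have to agree on the label of their NCA. We therefore mask a part of each symbol, in such a way that two different runs together reveal the records that they have in common.

\paragraph{Records of pairs.}
Let $h=\lceil k/3\rceil$ and let $F$ be the field with $2^h$ elements. We write a value as a triple $(t,H_1,H_2)$, where $H_1,H_2\in F$ and $t$ has $k-2h\le h$ bits. We view $t$ as an element of $F$ as well. Put $K=\lceil2^{k-2h}/\binom k2\rceil$ and fix an injection
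\[
t\mapsto(i,j,\tau),\qquad1\le i<j\le k,\quad0\le\tau<K.
\]
Consider a pair of large siblings with parameter $\alpha$, and let $\val(z)=(t,H_1,H_2)$.
\begin{itemize}
\item If $\alpha\le3/5$, the two pieces are \emph{balanced}. The heavy one has tag $i$ and data $(t,H_1)$. The light one has tag $j$ and data $(t,H_2)$.
\item If $\alpha>3/5$, we use the tags \textsf{heavy} and \textsf{light}. The heavy piece gets the first $\ell=\lfloor\frac k2\log\frac1\alpha-\frac k{100}\rfloor$ bits of $\val(z)$, and the light piece gets the other $k-\ell$ bits.
\end{itemize}
All pieces that are not balanced, and their records, are called \emph{ordinary}. For an ordinary record $R$, let $\mu(R)$ be the supremum of $p^c$ over all pieces with record $R$ in all trees. Ordinary records turn out to be almost free.

\begin{lemma}\label{lem:ordinary}
$\sum_R\mu(R)\le\eps$ for some $\eps=O(k^{-1/4})$.
\end{lemma}

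\begin{proof}
Records of small pieces contribute $\sum_{i\ge2}O(4^i)\,2^k\,2^{-ic}=O(2^{k-2c})=O(k^{-1/2})$. Triples contribute $O(2^{k/2-c})=O(k^{-1/4})$, and the record of a single large piece contributes $(3/4)^c$.

For a pair with $\alpha>3/5$ we have $\log\frac1{4\alpha(1-\alpha)}>0.058$. Therefore
\[
k-\ell\le\frac k2\log\frac1{1-\alpha}-\frac k2\log\frac1{4\alpha(1-\alpha)}+\frac k{100}+1\le\frac k2\log\frac1{1-\alpha}-\frac k{100}.
\]
So for both pieces, data of length $\ell'$ implies $p^c\le p^{k/2}\le2^{-\ell'-k/100}$. These records contribute at most $2(k+1)2^{-k/100}$.
\end{proof}

The next lemma is the packing announced in the introduction. Put $\rho=k2^h/(1-\eps)$.

\begin{lemma}\label{lem:pack}
If $C$ is large enough, there are sets $X_\tau(\alpha),Y_\tau(\alpha)\subseteq[0,1]$, for $0\le\tau<K$ and $\alpha\in[1/2,3/5]$, with the following properties.
\begin{enumerate}
\item $X_\tau(\alpha)$ has measure $\rho\alpha^c$ and grows with $\alpha$.
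\item $Y_\tau(\alpha)$ has measure $\rho(1-\alpha)^c$ and shrinks as $\alpha$ grows.
\item Any point of $X_\tau(\alpha)\times Y_\tau(\alpha)$ determines $\tau$, even if $\alpha$ is unknown.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\frac12\log\frac53>\frac13$, the numbers $\rho2^{-c}\le\rho(3/5)^c$ are exponentially small in $k$. Let $\sigma=(1-\rho2^{-c})/K$ and
\[
Y_\tau(\alpha)=\big[\tau\sigma,\ \tau\sigma+\rho(1-\alpha)^c\big)\subseteq[0,1].
\]
For $0<x\le1$ define
\[
y(x)=\min\{2^{-c},(1-x^{1/c})^c\},\qquad q(x)=\lceil\rho\,y(x)/\sigma\rceil .
\]
Let $\Xi$ be the set of pairs $(x,a)$ with $0<x\le(3/5)^c$ and $a\in\{0,\dots,q(x)-1\}$. Give it $\rho$ times the product of Lebesgue measure and counting measure, and put
\[
X_\tau(\alpha)=\{(x,\ \tau\bmod q(x)):0<x\le\alpha^c\}\subseteq\Xi .
\]
The first two properties are immediate. Now let $(x,a)\in X_\tau(\alpha)$ and $\eta\in Y_\tau(\alpha)$. From $x\le\alpha^c$ and $\alpha\ge1/2$ we get $(1-\alpha)^c\le y(x)$. Hence $\eta/\sigma-q(x)<\tau\le\eta/\sigma$. Exactly one integer in this range is congruent to $a$ modulo $q(x)$, which proves the third property.

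The set $\Xi$ is a finite union of intervals. To identify it with a subset of $[0,1]$, it remains to show that its measure is at most $1$. The region $\{(x,y)\in[0,1]^2:x^{1/c}+y^{1/c}\le1\}$ has area $B(c)$. It consists of the square $[0,2^{-c}]^2$ and two congruent wings. The graph of $y(x)$ bounds the square and one wing, so
\[
\int_0^1y(x)\,dx=\frac{B(c)+4^{-c}}2=\frac{B(c)}2\big(1+O(k^{-1/2})\big).
\]
Moreover $\rho^2/(2\sigma)=2^k(1+O(k^{-1/4}))$. By \eqref{eq:area}, the measure of $\Xi$ is at most
\[
\rho(3/5)^c+\frac{\rho^2}\sigma\int_0^1y(x)\,dx=4^{-Ck^{-1/4}}\big(1+O(k^{-1/4})\big),
\]
and this is at most $1$ for a large constant $C$.
\end{proof}

\paragraph{Symbols.}
Let $\Sigma$ be the following probability space. Each ordinary record $R$ is a symbol of probability $\mu(R)$. The symbols $(i,H,\xi)\in\{1,\dots,k\}\times F\times[0,1]$ have total probability $1-\eps$, spread uniformly, and we call $i$ the tag of such a symbol. A dummy symbol takes the remaining probability.

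For a piece $P\ne T$ and a \emph{key} $\kappa\in F$ we define a set $S(P,\kappa)\subseteq\Sigma$. If $P$ is ordinary, the set contains just its record. For the heavy and the light piece of a balanced pair, the sets are
\[
\{i\}\times\{H_1+\kappa t\}\times X_\tau(\alpha^-)\qquad\text{and}\qquad\{j\}\times\{H_2+\kappa t\}\times Y_\tau(\alpha^+).
\]
Here $\alpha^-$ and $\alpha^+$ are $\alpha$ rounded down and up to multiples of $1/(10k^2)$. Thus $X_\tau(\alpha^-)\subseteq X_\tau(\alpha)$ and $Y_\tau(\alpha^+)\subseteq Y_\tau(\alpha)$. Without the rounding, the two sets would have probabilities exactly $\alpha^c$ and $(1-\alpha)^c$. Hence every piece with fraction $p$ satisfies
\begin{equation}\label{eq:prob}
\Pr[S(P,\kappa)]\ge(1-1/k)\,p^c .
\end{equation}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:general}}]
Let $\lambda=\lceil\sqrt k\rceil$. We \emph{mark} pieces from the top down. The piece $T$ is marked. For any other piece $P$, let $Q$ be the smallest marked piece that properly contains it, and put $\Delta(P)=\log(|Q|/|P|)$. We mark $P$ if $\Delta(P)\ge\lambda$. The \emph{run} of $P$ is the chain $P_1\supset\dots\supset P_d=P$ of pieces strictly inside $Q$. All fractions are at most $3/4$ and $P_1,\dots,P_{d-1}$ are unmarked, so $d\le3\lambda$.

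\medskip\noindent\emph{Encoding a run.}
The \emph{plain} encoding of a run lists its records in a fixed self-delimiting format. A record takes $k+O(\log k+\log(1/p))$ bits, so the plain encoding has at most $4\lambda k+O(\Delta(P))$ bits.

We assign a self-delimiting \emph{word} to every marked piece $P\ne T$. If $\Delta(P)\ge10\lambda$, the word is the plain encoding of its run. Its length is at most $(0.4k+O(1))\Delta(P)\le c\Delta(P)$.

If $\Delta(P)<10\lambda$, the word is \emph{packed}, as follows. The tag sequence of the run has a prefix-free encoding with $O(\lambda\log k)\le h$ bits. Padded with zeros, it is an element $\kappa\in F$, the key of the run. Different tag sequences have different keys. Define the \emph{box}
\[
S(P_1,\kappa)\times\dots\times S(P_d,\kappa)\times\Sigma^{3\lambda-d}\subseteq\Sigma^{3\lambda}.
\]
By \eqref{eq:prob}, it has probability at least $2^{-s}$, where $s=\lceil c\Delta(P)\rceil+1$.

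Over all trees, each factor of a box is one of $2^{O(k)}$ sets, because all fractions in a packed run exceed $2^{-10\lambda}$. So there are at most $2^{O(\lambda k)}\le e^{k^2}$ boxes. A sequence of $(k^2+1)2^s$ independent random points misses a given box of probability at least $2^{-s}$ with probability at most $e^{-k^2-1}$. For every $s$ we can therefore fix one such sequence that meets all these boxes. The sequences depend only on $k$ and are part of the scheme.

The packed word consists of $s$, $d$, and the index of a point that lies in the box. It has $c\Delta(P)+O(\log k)$ bits. From the word, the decoder obtains a symbol of $S(P_a,\kappa)$ for each $a\le d$. These symbols give all tags of the run, and hence $\kappa$.

\medskip\noindent\emph{The labels.}
Let $v$ lie on the spine of $P$. Its label begins with the words of the marked pieces in its list. Then comes a \emph{tail}, which is the plain encoding of the run of $P$ if $P$ is unmarked, and is empty otherwise. The label ends with $\pos(v)$ and $\val(v)$. Constant-size flags distinguish plain words, packed words and the tail.

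Let $Q$ be the last marked piece in the list. There are at most $(\log n)/\lambda$ words, and their values $\Delta$ sum to at most $\log(n/|Q|)$. The tail has $O(\lambda k)$ bits. The position has $O(1+\log|Q|)\le c\log|Q|+O(1)$ bits. In total the label has at most
\[
c\log n+O\Big(\frac{\log k}{\lambda}\log n+\lambda k\Big)=\gamma_k\log n+O\big(k^{-1/4}\log n+k^{3/2}\big)
\]
bits. It determines all tags in the list of $v$, so labels are distinct.

\medskip\noindent\emph{Decoding.}
Given the labels of $u$ and $v$, the decoder applies Lemma~\ref{lem:decode}. Let $P$ be the last common piece, and let $Q$ now be the last common marked piece. The two labels have identical words up to $Q$, and these words also begin the label of $w=\nca(u,v)$. In each label, call the next word, or the tail if there is no further word, its \emph{segment}. A segment covers the common pieces after $Q$, and also the piece that follows $P$ in its list if there is one. Two things remain to be found.

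First, the tail of $w$ consists of the records of the common pieces after $Q$. If one segment is not packed, it contains them. Otherwise the two segments are runs of different marked pieces below $Q$, so their keys $\kappa\ne\kappa'$ differ. For an ordinary common piece, the symbol is the record. For a balanced common piece with data $(t,H)$, the two symbols contain $H+\kappa t$ and $H+\kappa't$. These two elements of $F$ determine $t$ and $H$.

Second, we need $\val(w)$. By Lemma~\ref{lem:decode} it is available at once, unless $P$ is followed by the two pieces of a balanced pair. In that case their tags are $i<j$, and the smaller tag belongs to the heavy piece. If one segment is not packed, it contains $t$. Otherwise the two symbols give a point of $X_\tau(\alpha)\times Y_\tau(\alpha)$. This point determines $\tau$ by Lemma~\ref{lem:pack}, and $(i,j,\tau)$ determines $t$. Knowing $t$ and the key of each packed segment, the decoder removes the masks and obtains $H_1$ and $H_2$.

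Together with $\pos(w)$, this is the complete label of $w$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
$L^-(n,k)\ge\gamma_k\log n-O\big(\frac{\log2k}k\log n+k\big)$.
\end{theorem}

An encoder may choose the labels in one subtree after looking at the other, so the rectangles from the introduction need not exist in an actual scheme. We replace them by weights on trees. The weights are chosen so that every set of labels has at least as many elements as the total weight of the trees that it can serve.

A \emph{pattern} is either a single leaf, or a triple $T=(t,T_1,T_2)$ that consists of a root with value $t\in\{0,1\}^k$ and a left and a right pattern. Leaves have value $0$. The \emph{span} of a leaf is $1$, and
\[
s(t,T_1,T_2)=\max\big\{s(T_1)+s(T_2),\ \tfrac32s(T_1),\ \tfrac32s(T_2)\big\}.
\]
A pattern has at most $s(T)$ leaves. So only finitely many patterns have span below a given bound, and we can list the possible spans as $1=x_1<x_2<\cdots$. Put $x_0=0$.

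We define positive numbers $q(T)$ and $w(T)$ by induction on the span. Let $q(T)=1$ for the leaf and $q(t,T_1,T_2)=w(T_1)w(T_2)$. Let $Q(x)=\sum_{s(T)\le x}q(T)$, and for a pattern of span $x_j$ let
\[
w(T)=\frac{q(T)}{\sqrt{Q(x_j)}+\sqrt{Q(x_{j-1})}} .
\]
The patterns of span $x_j$ have total weight $\sqrt{Q(x_j)}-\sqrt{Q(x_{j-1})}$. Therefore
\[
N(x):=\sum_{s(T)\le x}w(T)=\sqrt{Q(x)} .
\]

Now fix a finite set $\Lambda$ and any function $g:\Lambda\times\Lambda\to\{0,1\}^k$. A pattern \emph{fits} in $A\subseteq\Lambda$ if there is an injective map $f$ from its leaves to $A$ such that $g(f(u),f(v))=\val(\nca(u,v))$ whenever $u$ is to the left of $v$.

\begin{lemma}\label{lem:weight}
For every $A\subseteq\Lambda$, the patterns that fit in $A$ have total weight at most $|A|$.
\end{lemma}

\begin{proof}
We prove the claim for patterns of span at most $x_j$, for all sets $A$ at once, by induction on $j$. It is trivial if $j=0$ or $A=\emptyset$. Otherwise let $\mathcal F$ be the set of patterns of span at most $x_j$ that fit in $A$.

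For a value $t$, a label $b\in A$ and a pattern $T_1$, put
\[
A_{t,b}=\{a\in A\setminus\{b\}:g(a,b)=t\},\qquad A'_{t,T_1}=\{b\in A:T_1\text{ fits in }A_{t,b}\}.
\]
If $(t,T_1,T_2)\in\mathcal F$, then the label of every leaf of $T_2$ lies in $A'_{t,T_1}$, and so $T_2$ fits in $A'_{t,T_1}$. Both subpatterns have span at most $x_{j-1}$. Let $T_1$ and $T_2$ range over such patterns. Using the induction hypothesis twice, we get for each $t$
\[
\sum_{T_1,T_2:\,(t,T_1,T_2)\in\mathcal F}w(T_1)w(T_2)\le\sum_{T_1}w(T_1)\,|A'_{t,T_1}|
=\sum_{b\in A}\ \sum_{T_1\text{ fits in }A_{t,b}}w(T_1)\le\sum_{b\in A}|A_{t,b}|.
\]
For fixed $b$, the sets $A_{t,b}$ partition $A\setminus\{b\}$. Summing over $t$ and adding the leaf gives
\[
\sum_{T\in\mathcal F}q(T)\le|A|(|A|-1)+1\le|A|^2 .
\]
Let $Z_i$ be the sum of $q(T)$ over those $T\in\mathcal F$ that have span at most $x_i$. Then $Z_0=0$ and $1\le Z_i\le Q(x_i)$ for $1\le i\le j$. Hence
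\[
\sum_{T\in\mathcal F}w(T)=\sum_{i=1}^j\frac{Z_i-Z_{i-1}}{\sqrt{Q(x_i)}+\sqrt{Q(x_{i-1})}}\le\sum_{i=1}^j\frac{Z_i-Z_{i-1}}{\sqrt{Z_i}+\sqrt{Z_{i-1}}}=\sqrt{Z_j}\le|A|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
There is a number $c_k=\gamma_k-O(\frac{\log2k}k)$ such that $N(x)\ge(x/3)^{c_k}$ for all $x\ge1$.
\end{lemma}

\begin{proof}
For bounded $k$ take $c_k=0$. For large $k$, let $I(c)=\int_{1/3}^{2/3}c\,a^{c-1}(1-a)^c\,da$. We have $0\le B(c)-I(c)\le c(2/9)^{c-1}$, which is exponentially smaller than $B(c)$. By \eqref{eq:area} we can choose $c=c_k=\gamma_k-O(\frac{\log k}k)$ with $2^kI(c)\ge1$.

The claim holds for $1\le x\le3$, since $N(x)\ge1$. Let $x>3$ and assume that it holds on $[1,2x/3]$. Represent the patterns, in order of span, by consecutive intervals whose lengths are their weights. Then the patterns of span at most $y$ fill $[0,N(y))$, and a pair $(T_1,T_2)$ corresponds to a rectangle of area $w(T_1)w(T_2)$.

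For $a\in[1/3,2/3]$, any two patterns of spans at most $ax$ and $(1-a)x$ combine to a pattern of span at most $x$. So the rectangles of the pairs that combine to span at most $x$ cover
\[
\bigcup_{1/3\le a\le2/3}\big[0,(ax/3)^c\big)\times\big[0,((1-a)x/3)^c\big).
\]
This set has area at least $(x/3)^{2c}I(c)$. Every pair can be combined under $2^k$ root values, and thus $N(x)^2=Q(x)\ge2^kI(c)(x/3)^{2c}\ge(x/3)^{2c}$. The lemma follows by induction over the ranges $x\le3(3/2)^i$.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:lower}}]
Take a weak scheme of size $L$. Let $\Lambda$ be the set of strings of length at most $L$, and let $g$ be the decoder, extended arbitrarily to all pairs. Every pattern of span at most $n/2$ belongs to $\mathcal T_{n,k}$ and therefore fits in $\Lambda$. Lemmas~\ref{lem:weight} and~\ref{lem:growth} give $2^{L+1}>|\Lambda|\ge(n/6)^{c_k}$.
\end{proof}

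For universal trees we use a pruning argument in the style of \cite{GL}.

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:universal}}]
Call $S$ \emph{$d$-rich} if every complete binary tree of height $d$, with arbitrary values on its inner vertices, has an injective map into $S$ that commutes with the NCA function and preserves these values. We show by induction that a $d$-rich tree has at least $2^{kd}$ leaves. The case $d=0$ is clear.

Let $S$ be $d$-rich with $\ell$ leaves, where $d\ge1$. Fewer than $\ell$ vertices of $S$ have two or more children, so some value $t$ occurs on at most $\ell/2^k$ of them. The ancestors of these vertices form a tree $S'$ with at most $\ell/2^k$ leaves. Given a complete binary tree of height $d-1$, give all its leaves the value $t$, attach two children to each of them, and embed the result in $S$. The former leaves are mapped to vertices with value $t$ and at least two children. So the given tree is mapped into $S'$. Hence $S'$ is $(d-1)$-rich, and $\ell\ge2^k2^{k(d-1)}$.

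An NCA-universal tree for $\mathcal T_{n,k}$ is $d$-rich for $d=\lfloor\log(n+1)\rfloor-1\ge\log n-2$.
\end{proof}

\section{Identifiers and Flows}\label{sec:appl}

Identifiers have to be distinct, whereas the values in our patterns repeat. We remove the repetitions by choosing between two hash values, as in cuckoo hashing \cite{PR}, and we store a short seed as in \cite{Newman}.

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:id}}]
The upper bound is Theorem~\ref{thm:basic} with $k=\lceil\log n\rceil$.

For the lower bound, let $n$ be large and suppose that labels of size $L$ suffice for identifiers. Put $m=\lfloor n/32\rfloor$ and $k=\lfloor\log n\rfloor$. We construct a weak scheme for $\mathcal T_{m,k}$ of size $L+O(\log n)$. Theorem~\ref{thm:lower} then gives the claim.

For every $T\in\mathcal T_{m,k}$, fix NCA labels $\nu(v)$ of size $O(\log n)$ that ignore the values. They exist by Theorem~\ref{thm:basic}. For each seed $s\in\{1,\dots,n^2\}$ and each bit $b$, let $\varphi_{s,b}$ be an independent, uniformly random function from these labels to $\mathbb Z_n$. For a given seed, a vertex $v$ has the two candidate identifiers $\val(v)+\varphi_{s,b}(\nu(v))\bmod n$, where $b\in\{0,1\}$. The candidates of all vertices of $T$ are independent and uniform.

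Call $s$ \emph{good} for $T$ if the vertices can choose distinct candidates. If $s$ is not good, then by Hall's theorem the candidates of some $j$ vertices lie in a set of $j$ identifiers. This has probability at most
\[
\sum_{j\ge1}\binom mj\binom nj\Big(\frac jn\Big)^{2j}\le\sum_{j\ge1}\Big(\frac{e^2m}n\Big)^j<\frac12 .
\]
So $T$ has no good seed with probability at most $2^{-n^2}$. There are only $2^{O(n\log n)}$ trees, and we fix the functions so that every tree has a good seed.

Given $T$, choose a good seed $s$ and bits $b(v)$ that select distinct identifiers. Attach new leaves to the root to use up the remaining identifiers. The label of $v$ consists of $s$, $\nu(v)$, the label from Theorem~\ref{thm:basic} for the one-bit values $b(\cdot)$, and the label from the assumed scheme. Two such labels yield $\nu(w)$, $b(w)$ and the identifier of the NCA $w$. Subtracting $\varphi_{s,b(w)}(\nu(w))$ from the identifier gives $\val(w)$.
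\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:flow}}]
For the upper bound we start from the tree representation used in \cite{KKKP}. Let $f(u,v)$ be the maximum flow value. By the max-flow min-cut theorem, $f(u,v)\ge\min\{f(u,x),f(x,v)\}$. Hence, for each threshold $\theta$, the relation ``$u=v$ or $f(u,v)\ge\theta$'' is an equivalence. The classes for all thresholds form a rooted tree with fewer than $2n$ vertices, whose leaves are the vertices of the graph. Each inner vertex $w$ has a number $f(w)\le W$, these numbers increase away from the root, and $f(u,v)=f(\nca(u,v))$.

Let $k=\lceil r\rceil$ and write $f(w)=2^ka(w)+\val(w)$, so that $0\le a(w)\le\log n$. Theorem~\ref{thm:basic} handles $\val$. In addition, for every piece in its list, a leaf stores the number $a(\cdot)$ of the vertex at which that piece is attached. This is a nondecreasing sequence of $O(\log n)$ integers that are at most $\log n$. Its differences take $O(\log n)$ bits in unary. For two distinct leaves, the first case of Lemma~\ref{lem:decode} cannot occur. So the decoder finds a piece attached at their NCA $w$ and reads $a(w)$.

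For the lower bound put $D=\lfloor\log_{3/2}n\rfloor$ and $k=\lfloor\log(W/(D+1))\rfloor=r\pm O(1)$. We may assume $k\ge1$, since otherwise the bound is trivial. Take a pattern of span at most $n$. For an inner vertex $w$ whose subpattern has span $s$, let
\[
f(w)=2^k\big(D-\lfloor\log_{3/2}s\rfloor\big)+\val(w)\in[0,W].
\]
The span drops by a factor of at least $3/2$ from a vertex to its child, so $f$ increases away from the root. Join the leaves from left to right into a path, and give the edge between consecutive leaves $u,v$ the capacity $f(\nca(u,v))$. Then the maximum flow between any two leaves $u,v$ is $f(\nca(u,v))$, and modulo $2^k$ this is $\val(\nca(u,v))$.

Given flow labels of size $L$, prepend $\lceil\log n\rceil$ bits to make them distinct. Then every pattern of span at most $n$ fits in a set of $2^{L+O(\log n)}$ labels. Lemmas~\ref{lem:weight} and~\ref{lem:growth} give $L\ge c_k\log(n/3)-O(\log n)$, as required.
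\end{proof}

\section{Conclusion}\label{sec:concl}

We determined the coefficient of $\log n$ for NCA-labeling schemes with $k$-bit values up to a term that vanishes as $k$ grows. In this range, computing the label of the NCA costs essentially no more than computing its value, while universal trees lose a factor of two.

The main open problem remains the case without values, where \cite{KPS} asks for the exact coefficient and whether universal trees attain it. Our packing needs many values, and it does not apply there. The constant in the $O(\log n)$ term of Theorem~\ref{thm:id} is also open. Finally, the scheme of Section~\ref{sec:general} relies on large tables of sample points, and we do not know an efficient decoder for labels of that size.

\begin{thebibliography}{10}

\bibitem{AGKR}
S.~Alstrup, C.~Gavoille, H.~Kaplan, and T.~Rauhe.
\newblock Nearest common ancestors: A survey and a new algorithm for a distributed environment.
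\newblock {\em Theory of Computing Systems}, 37(3):441--456, 2004.

\bibitem{AGHP}
S.~Alstrup, I.~L. G{\o}rtz, E.~B. Halvorsen, and E.~Porat.
\newblock Distance labeling schemes for trees.
\newblock In {\em Proc.\ ICALP}, 2016. arXiv:1507.04046.

\bibitem{AHL}
S.~Alstrup, E.~B. Halvorsen, and K.~G. Larsen.
\newblock Near-optimal labeling schemes for nearest common ancestors.
\newblock In {\em Proc.\ SODA}, pages 972--982, 2014.

\bibitem{Blin}
L.~Blin, S.~Dolev, M.~Potop-Butucaru, and S.~Rovedakis.
\newblock Fast self-stabilizing minimum spanning tree construction.
\newblock In {\em Proc.\ DISC}, 2010.

\bibitem{FGNW}
O.~Freedman, P.~Gawrychowski, P.~K. Nicholson, and O.~Weimann.
\newblock Optimal distance labeling schemes for trees.
\newblock In {\em Proc.\ PODC}, 2017. arXiv:1608.00212.

\bibitem{GPPR}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
\newblock Distance labeling in graphs.
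\newblock {\em Journal of Algorithms}, 53(1):85--112, 2004.

\bibitem{GL}
P.~Gawrychowski and J.~{\L}opusza\'nski.
\newblock Better labeling schemes for nearest common ancestors through minor-universal trees.
\newblock arXiv:1707.06011, 2017.

\bibitem{KKKP}
M.~Katz, N.~A. Katz, A.~Korman, and D.~Peleg.
\newblock Labeling schemes for flow and connectivity.
\newblock {\em SIAM Journal on Computing}, 34(1):23--40, 2004.

\bibitem{KPS}
F.~Kuhn, K.~Panagiotou, and P.~Su.
\newblock Nearest common ancestors: Universal trees and improved labeling schemes.
\newblock arXiv:1707.08807, 2017.

\bibitem{Newman}
I.~Newman.
\newblock Private vs.\ common random bits in communication complexity.
\newblock {\em Information Processing Letters}, 39(2):67--71, 1991.

\bibitem{PR}
R.~Pagh and F.~F. Rodler.
\newblock Cuckoo hashing.
\newblock {\em Journal of Algorithms}, 51(2):122--144, 2004.

\bibitem{Peleg}
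D.~Peleg.
\newblock Informative labeling schemes for graphs.
\newblock {\em Theoretical Computer Science}, 340(3):577--593, 2005.

\end{thebibliography}

\end{document}
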